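# MEASUREMENT WITH FINITE ACCURACY AND THE STABILITY OF QUANTUM STATE REDUCTION

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ozawa's two-stage theory of measurement is extended to apparatuses that reproduce the Born distribution only approximately. Suppose that the measured observable has range $R$ and that, in every state, the meter distribution is correct to within $\delta$ in the quadratic Wasserstein distance. Then the noise operator has norm $O(\delta\log(2R/\delta))$, and the measuring interaction determines the state reduction to the same accuracy, however the probe is amplified. Both bounds are optimal. The optimal bounds are also found for every Wasserstein order, for observables with $n$ eigenvalues, and for the disagreement of two observers. A converse estimate is proved, and a question of Busch and Pearson is answered in the negative.

## 1 Introduction

An apparatus is tested by comparing the distribution of its readings with the Born distribution. Such a test does not examine how the meter is correlated with the measured observable, nor the state in which the object is left. A theory of measurement should say how much of this can be inferred from the test.

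Ozawa [1] treated an apparatus that passes the test exactly. He separated the interaction with the object from the amplification of the probe. He showed that correct statistics in all states are equivalent to the vanishing of the noise operator, which he called the transduction requirement, and he derived the state reduction from the first stage. The second stage was an exact amplification with infinite gain. These conclusions do not carry over directly to finite accuracy, for three reasons:

1. An amplifier with finite gain and added noise gives only approximately correct statistics. The error measured by the noise operator [2, 3] and the error measured by distributions [4] are then different quantities.

2. One interaction may be followed by incompatible ways of reading the apparatus, all approximately correct. Their state reductions need not coincide.

3. Estimates made for one eigenvalue at a time deteriorate as the spectrum grows, and give nothing for continuous spectrum.

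Much is known in the exact case. The reduction is fixed by the nonselective state change [5], and this uniqueness extends to extreme generalized observables [6]. Two commuting exact meters always agree [7]; thermodynamic limits on such agreement are studied in [8]. The two errors have been compared in special classes of measurements, such as two-valued qubit measurements and smeared position measurements [4, 9]. Busch and Pearson [10] asked whether a finite noise error implies finite Wasserstein errors. I know of no earlier sharp comparison for general measurements.

The present paper determines the optimal form of the theory at finite accuracy. For $1\le p<\infty$ and $0<\delta\le R$, put

$$\Phi_p(\delta,R)=\delta\sum_{0\le k\le\log_2(R/\delta)}2^{k(1-p/2)}. \tag{1}$$

The main result, contained in Theorems 1, 4 and 5, is the following: *Among measurements of range $R$ with Wasserstein error of order $p$ at most $\delta$, the largest noise and the largest ambiguity of the state reduction both equal $\Phi_p(\delta,R)$ up to absolute constant factors.* For fixed $p$, this has order $\delta^{p/2}R^{1-p/2}$ if $p<2$ and order $\delta$ if $p>2$. The usual choice $p=2$ is critical and gives $\delta\log(2R/\delta)$. The exact statements follow as $\delta\to0$.

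Neither discreteness nor the projection postulate is assumed. Hilbert spaces are separable, and $a\lesssim b$ means that $a$ is at most an absolute constant times $b$. The analytic devices, namely Whitney decompositions, the Marcinkiewicz integral and the maximal theorem, are classical [11].

## 2 Describing measuring processes with finite accuracy

Let $A$ be an observable of the object $\mathbf S$. As in [1], the apparatus $\mathbf A$ is prepared in a state $\xi$, and the first stage, from $t$ to $t+\Delta t$, is a unitary $U$ on $\mathcal H_{\mathbf S}\otimes\mathcal H_{\mathbf A}$. Define the isometry $V\psi=U(\psi\otimes\xi)$. The second stage is any unitary $U'$ of the apparatus alone, after which a meter $C$ is read at the time $t+\Delta t+\tau$. We call $M=U'^\dagger CU'$ the *readout*, and also write $M$ for $I\otimes M$. Different probes and amplifiers give different readouts for the same $V$.

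The *noise* in the state $\psi$ is

$$\varepsilon(M,\psi)=\|[C(t+\Delta t+\tau)-A(t)](\psi\otimes\xi)\|=\|(MV-VA)\psi\|. \tag{2}$$

Its supremum over unit vectors in the domain of $A$ is denoted by $\varepsilon(M)$. The transduction requirement for the readout is $\varepsilon(M)=0$.

Let $\mu^A_\rho$ be the distribution of $A$ in $\rho$, and $\mu^M_\rho$ that of $M$ in $V\rho V^\dagger$. The *statistical error* is that of Busch, Lahti and Werner [4],

$$\delta_p(M)=\sup_\rho W_p(\mu^A_\rho,\mu^M_\rho),\qquad W_p(\mu,\nu)^p=\inf_\gamma\int|x-y|^p\,d\gamma, \tag{3}$$

where $\gamma$ runs over couplings of $\mu$ and $\nu$. It is nondecreasing in $p$. Since $W_p^p$ is jointly convex, vector states suffice in (3).

In examples it is enough to give an isometry $W$ from the object space into the apparatus space. Indeed, $V\psi=e\otimes W\psi$, with $e$ fixed, arises from a unitary $U$, after enlarging the apparatus if necessary.

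**Theorem 1.** *(a) Suppose that the spectrum of $A$ lies in a closed interval $J$ of length $R$ and that $\delta_p(M)\le\delta\le R$. If $p<2$, suppose that the spectrum of $M$ also lies in $J$. Then every 1-Lipschitz function $f$ satisfies*

$$\|f(M)V-Vf(A)\|\le23\,\Phi_p(\delta,R). \tag{4}$$

*In particular, $\varepsilon(M)\le23\,\Phi_p(\delta,R)$.*

*(b) If the spectrum of $A$ has $n$ points, then $\varepsilon(M)\le\sqrt n\,\delta_2(M)$. The constant $\sqrt n$ is the best possible for every $n$.*

*Proof.* Write $E^A$ and $E^M$ for the spectral measures. If $\mu^A_\rho$ is carried by a Borel set $S$, every coupling satisfies $|x-y|\ge\operatorname{dist}(y,S)$. Hence

$$\|\operatorname{dist}(M,S)^{p/2}\,VE^A(S)\|\le\delta_p(M)^{p/2}. \tag{5}$$

For a single point $S$, this is the calibration test of [4].

Rescale so that $\delta=1$ and $J=[0,R]$. If $p\ge2$, replace each reading by the nearest point of $J$. This clipping does not increase $\delta_p$, and by (5) with $p=2$ it changes $f(M)V$ by at most 1. We may thus assume that both spectra lie in $J$.

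Let $I_{kj}=[j2^k,(j+1)2^k)$, $P_{kj}=E^A(I_{kj})$ and $Q_{kj}=E^M(I_{kj})$. For an operator $Y$, put

$$\mathcal N_kY=\sum_{|i-j|\le1}Q_{ki}YP_{kj}.$$

Then $\mathcal N_kY=Y$ if $2^k>R$. The difference $\mathcal N_{k+1}Y-\mathcal N_kY$ is a sum of some of the blocks $Q_{ki}YP_{kj}$ with $|i-j|\in\{2,3\}$. Blocks with the same $i-j$ have orthogonal domains and orthogonal ranges. Therefore

$$\|\mathcal N_lY\|\le3\max_{|i-j|\le1}\|Q_{li}YP_{lj}\|,\qquad
\|Y-\mathcal N_lY\|\le4\sum_{l\le k\le\log_2R}\ \max_{|i-j|\in\{2,3\}}\|Q_{ki}YP_{kj}\|. \tag{6}$$

Take $Y=f(M)V-Vf(A)$. Subtracting from $f$ its value at the centre of $I_{kj}$ gives

$$\|Q_{ki}YP_{kj}\|\le(|i-j|+1)\,2^k\,\|Q_{ki}VP_{kj}\|.$$

By (5), the last norm is at most $2^{-kp/2}$ when $|i-j|\ge2$. Thus (6) with $l=0$ gives $\|Y\|\le6+16\Phi_p(1,R)$. Adding the cost of clipping proves (a).

For (b), (5) gives $\|(MV-VA)E^A(a)\|\le\delta_2(M)$ for each eigenvalue $a$. The stated bound follows from the Schwarz inequality.

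To see that it cannot be improved, let $L>1$, $a_0=0$ and $a_j=L^j$ for $1\le j\le n$. Let $Me_j=a_je_j$ on $\mathbb C^{n+1}$, and let $A$ be its restriction to the span of $e_1,\dots,e_n$. Let $O_j$ be the rotation of the $(e_0,e_j)$ plane with $O_je_j=(1-a_j^{-2})^{1/2}e_j+a_j^{-1}e_0$. Take $W=O_1\cdots O_n$, restricted to the object space. Then

$$We_j=(1-a_j^{-2})^{1/2}e_j+a_j^{-1}\eta_j,\qquad\eta_j=O_1\cdots O_{j-1}e_0.$$

The unit vector $\eta_j$ lies in the span of $e_0,\dots,e_{j-1}$ and tends to $e_0$ as $L\to\infty$. Hence $(MW-WA)e_j\to-e_0$ for each $j$, so that $\varepsilon(M)\to\sqrt n$.

In a state $\psi=\sum_j\psi_je_j$, the triangular form of $W$ gives

$$q_k:=\mu^A_\psi[a_k,\infty)-\mu^M_\psi[a_k,\infty)=\|E^M[0,a_k)\,W\,E^A[a_k,\infty)\psi\|^2\le\Big(\sum_{j\ge k}|\psi_j|/a_j\Big)^2.$$

Since $q_k\ge0$, there is a coupling with $0\le y\le x$, for which $(x-y)^2\le x^2-y^2$. By Young's convolution inequality,

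$$W_2(\mu^A_\psi,\mu^M_\psi)^2\le\sum_k(a_k^2-a_{k-1}^2)q_k\le\sum_k\Big(\sum_{j\ge k}L^{k-j}|\psi_j|\Big)^2\le(1-L^{-1})^{-2}.$$

Letting $L\to\infty$ proves (b). ∎

In the opposite direction the loss is a power of the range.

**Theorem 2.** *If the spectrum of $A$ lies in an interval of length $R$ and $\varepsilon(M)\le\varepsilon\le R$, then $\delta_2(M)\lesssim\sqrt{\varepsilon R}$. For all such $\varepsilon$ and $R$, the value $\sqrt{\varepsilon R}$ is attained.*

*Proof.* Rio [12] proved that distributions on the line with equal means and finite variances satisfy $W_2(\mu,\nu)^2\lesssim\sup_h|\int h\,d(\nu-\mu)|$, where $h'$ is 1-Lipschitz and $h(0)=h'(0)=0$.

Rescale the interval to $[0,1]$ and fix $\psi$. Shifting $M$ by at most $\varepsilon$ makes the means of $\mu=\mu^A_\psi$ and $\nu=\mu^M_\psi$ equal. After the shift, Duhamel's formula gives $\|e^{isM}V-Ve^{isA}\|\le2\varepsilon|s|$. If $u$ is supported in $[-2,3]$ and $u'$ has Lipschitz constant $O(1)$, then $\int|s\hat u(s)|\,ds\lesssim1$ by the Schwarz inequality and Plancherel's theorem. Hence $|\int u\,d(\nu-\mu)|\lesssim\varepsilon$.

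Fix a smooth cutoff $0\le\chi\le1$, supported in $[-2,3]$ and equal to 1 on $[-1,2]$. The last estimate applies to $h\chi$ and to $y^2\chi$. Also $\int y^2\,d(\nu-\mu)=\|MV\psi\|^2-\|A\psi\|^2\le8\varepsilon$. Therefore $\int|h|(1-\chi)\,d\nu\le\int y^2(1-\chi)\,d\nu\lesssim\varepsilon$, and Rio's inequality gives the bound.

For attainment, take $W=I$ on $\mathbb C^2$, $A=RP$ and $M=RP'$, where the rank-one projections satisfy $\|P-P'\|=\varepsilon/R$. Then $\varepsilon(M)=\varepsilon$ and $\delta_2(M)^2=R^2\|P-P'\|=\varepsilon R$. ∎

For unbounded observables neither error controls the other. The second half of the next statement answers the question in [10].

**Corollary.** *The position $X$ on $L^2(\mathbb R)$ has a measurement with $\delta_2<\infty$ and $\varepsilon=\infty$. It also has one with $\varepsilon<\infty$ and $\delta_p=\infty$ for every $p\ge1$.*

*Proof.* Replacing the measured observable by its integer part changes each error by at most 1. The operator $\lfloor X\rfloor$ contains any sequence of matrices $A_r$ with integer eigenvalues as orthogonal direct summands. Take the direct sum of measurements of the $A_r$ and an exact measurement on the complement. Each error is then the supremum of the errors of the summands.

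The examples in Theorem 1(b), with $n\to\infty$ and large integers $L$, give the first assertion. For the second, the absolute value is not Lipschitz in operator norm uniformly over Hermitian matrices [13]. So there are $A_r,M_r$ with $\|M_r-A_r\|\le1$ and $\||M_r|-|A_r|\|\ge r$. With $W=I$ these have $\varepsilon\le1$ and $\delta_1\ge r$. Now replace $A_r$ by $\lfloor A_r\rfloor$. ∎

If two readouts commute, two observers can read them together. Their root-mean-square disagreement is $\|(M-M')V\psi\|$, and the intersubjectivity theorem of [7] extends as follows.

**Theorem 3.** *If the spectrum of $A$ lies in an interval of length $R$, and $M,M'$ are commuting readouts with $\delta_2(M),\delta_2(M')\le\delta\le R$, then*

$$\|(M-M')V\|\lesssim\delta\sqrt{\log(2R/\delta)}. \tag{7}$$

*Proof.* Take $\delta=1$ and clip both readouts, at a total cost of at most 2. Define $\mathcal N_k'$ using $M'$. By (5) and (6), both $\|V-\mathcal N_kV\|$ and $\|V-\mathcal N'_kV\|$ are at most $8\cdot2^{-k}$. Hence $\|V-\mathcal N_k\mathcal N_k'V\|\le32\cdot2^{-k}$.

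The spectral projection for $|M-M'|\ge3\cdot2^k$ annihilates $\mathcal N_k\mathcal N'_kV$. This event therefore has probability at most $32^2\,4^{-k}$ in every state. Each of the $O(\log2R)$ dyadic ranges of $|M-M'|$ thus contributes $O(1)$ to the second moment. ∎

## 3 Quantum state reduction

We now compare the state reductions obtained by reading the same first stage in different ways. For an initial state $\rho$, the posterior states $\rho_y$ of a readout $M$ are characterized by

$$\int_S\rho_y\,\mu_\rho^M(dy)=\operatorname{Tr}_{\mathbf A}[E^M(S)V\rho V^\dagger]. \tag{8}$$

For discrete readings, this is the formula derived in [1] from the quantum Bayes principle. Existence in general is proved in [14].

Call $F$ a *test* if it is a bounded function from $\mathbb R$ to the bounded self-adjoint operators on $\mathcal H_{\mathbf S}$ with $\|F(y)-F(y')\|\le|y-y'|$. For two readouts, which need not commute, define

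$$D(M,M')=\sup_{\rho,F}\Big|\int\operatorname{Tr}[F(y)\rho_y]\,\mu^M_\rho(dy)-\int\operatorname{Tr}[F(y)\rho'_y]\,\mu^{M'}_\rho(dy)\Big|. \tag{9}$$

This vanishes exactly when the two measurements are statistically equivalent.

The distance $D$ controls the joint distributions to which the Bayes principle is applied. Suppose that a later measurement of the object has finitely many effects $E(x)$. Then $F(y)=\sum_xf_x(y)E(x)$ is a test for any bounded 1-Lipschitz functions $f_x$. By Kantorovich duality, $D$ bounds the average over $x$ of the $W_1$ distance between the two conditional distributions of the reading given $x$. The later measurement may also act on an entangled reference system, because adjoining one changes neither $\delta_p$ nor the spectrum of $A$.

**Theorem 4.** *(a) If the spectrum of $A$ lies in an interval of length $R$ and $\delta_p(M),\delta_p(M')\le\delta\le R$, then*

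$$D(M,M')\lesssim\Phi_p(\delta,R). \tag{10}$$

*(b) If the spectrum of $A$ has $n$ points, then, whatever their positions,*

$$D(M,M')\le(1+2\lceil\log_2n\rceil)\,[\delta_2(M)+\delta_2(M')]. \tag{11}$$

*Proof.* Write $F(M)=\int F(y)\otimes E^M(dy)$. We must bound the self-adjoint operator $Y=V^\dagger[F(M)-F(M')]V$. It is unchanged when a constant operator is subtracted from $F$. By the spectral representation of $M$,

$$\|H(y)\|\le u(y)v(y)\ \text{ for all }y\quad\Longrightarrow\quad|\langle\Psi|H(M)|\Psi'\rangle|\le\|u(M)\Psi\|\,\|v(M)\Psi'\|. \tag{12}$$

(a) We may assume $p\le4$, since for larger $p$ we have $\delta_4\le\delta_p$ and $\Phi_4\le2\delta\le2\Phi_p$. Take $\delta=1$ and the interval $[0,R]$. We apply (6) with the projections $P_{kj}$ on both sides.

If $|i-j|\le1$, then $I_{0i}\cup I_{0j}$ lies within distance 1 of a point $c$. For states supported there, the mean of $|M-c|$ is at most $1+\delta_1(M)\le2$. Applying (12) to $F-F(c)$ with $u=v=|y-c|^{1/2}$, for both readouts, gives $\|P_{0i}YP_{0j}\|\le4$.

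Now let $|i-j|\in\{2,3\}$ and $L=2^k\ge1$. Let $c$ be the midpoint of the gap between $I_{ki}$ and $I_{kj}$, and let $d(y)$ and $d'(y)$ be the distances from $y$ to these intervals, respectively. On the side of $c$ containing $I_{ki}$, we have $|y-c|\le d'$ and $L/2\le d'\le d+3L$. It follows that

$$|y-c|\le2L^{1-p/2}(1+d^{p/2})\,d'^{\,p/2}. \tag{13}$$

Indeed, $(d'/L)^{1-p/2}$ is at most 2 if $2\le p\le4$, and at most $(3+d)^{1/2}\le2(1+d^{p/2})$ if $1\le p\le2$.

By (5), (12) and (13), this side contributes at most $4L^{1-p/2}$ to $\|P_{ki}V^\dagger[F(M)-F(c)]VP_{kj}\|$. The other side and the other readout are treated in the same way. Thus $\|P_{ki}YP_{kj}\|\le16L^{1-p/2}$, and (6) gives $\|Y\|\le12+64\Phi_p(1,R)$.

(b) Put $s=\delta_2(M)+\delta_2(M')$. Subtracting $F(a)$ and using (5) gives $\|E^A(a)YE^A(a)\|\le s$ for each eigenvalue $a$.

Let $S_-$ and $S_+$ be sets of eigenvalues lying below and above a point $c$. Then $|y-c|\le\operatorname{dist}(y,S_-)$ for $y\ge c$, and $|y-c|\le\operatorname{dist}(y,S_+)$ for $y<c$. Hence (5) and (12) give

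$$\|E^A(S_+)YE^A(S_-)\|\le2s.$$

Bisect the ordered list of eigenvalues repeatedly, as in the usual estimate for triangular truncation of matrices. The entries separated at one step form a direct sum of self-adjoint off-diagonal blocks, each of norm at most $2s$. After $\lceil\log_2n\rceil$ steps only the diagonal remains. ∎

Thus, for $n$ eigenvalues, the ambiguity of the state reduction is at most of order $\delta_2\log n$, although the noise can approach $\delta_2\sqrt n$.

The reduction can also be computed approximately from the nonselective change $T(\rho)=\operatorname{Tr}_{\mathbf A}[V\rho V^\dagger]$. Under the hypotheses of Theorem 1(a), equations (4) and (8) give

$$\Big\|\int f(y)\rho_y\,\mu^M_\rho(dy)-T(f(A)\rho)\Big\|_1\le23\,\Phi_p(\delta,R) \tag{14}$$

for every 1-Lipschitz $f$. At zero error this is the relation found in [5].

For unbounded $A$, the range may be replaced by the spread of the state: *If $\delta_2(M),\delta_2(M')\le\delta$ and $A$ has standard deviation $\sigma$ in $\psi$, then $\varepsilon(M,\psi)$ and the difference in (9) for the state $\psi$ are $O(\delta\log(2+\sigma/\delta))$.* To see this, let $m$ be the mean of $A$ and $r=\sigma+\delta$. Let $\psi_0$ be the component of $\psi$ with $|A-m|<r$, and $\psi_j$ the component with $2^{j-1}r\le|A-m|<2^jr$. Chebyshev's inequality gives $\|\psi_j\|\le2^{1-j}$. The proofs above apply to $V$ restricted to any spectral subspace of $A$. Up to constants, the two quantities are therefore at most

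$$\sum_j2^{-j}\Phi_2(\delta,2^{j+1}r)\quad\text{and}\quad\sum_{i,j}2^{-i-j}\Phi_2(\delta,2^{\max(i,j)+1}r),$$

and both sums have the stated order.

These estimates tell how much gain is needed. As in [1], let $C=G^{-1}B$, where $B$ is the probe. Suppose only that, in every object state, the amplified probe has a distribution within $W_2$ distance $b$ of that of $GA$. Then $\delta_2(M)\le b/G$. A finite gain of order

$$G=\frac b\eta\log\frac{2R}\eta \tag{15}$$

therefore secures transduction and fixes the state reduction to any accuracy $\eta\le R$. By the next section, no smaller order of gain can be guaranteed to suffice on this information. In the nonstandard setting of [1], the transfer principle shows that both errors are infinitesimal for all such apparatuses exactly when $\Phi_2(b/G,R)$ is infinitesimal. This fails for $b=1$ and $R=e^G$, even with infinite $G$.

## 4 Measuring processes attaining the bounds

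**Theorem 5.** *For all $1\le p<\infty$ and $0<\delta\le R$, there is a finite-dimensional measuring process with readouts $M,M'$ such that $A,M,M'$ have spectra in a common interval of length $R$, and*

$$\delta_p(M')=0,\qquad\delta_p(M)\le\delta,\qquad\min\{\varepsilon(M),D(M,M')\}\gtrsim\Phi_p(\delta,R).$$

*The bounds (7) and (11) are also optimal up to absolute constants.*

We construct two models, estimate their statistical errors together, and then rescale. Fix $n\ge2$ and $0<\theta\le n^{-2}/100$. Let $\Omega=\mathbb Z\cap(-n,3n]$, and let $X$ be multiplication by the coordinate on $\ell^2(\Omega)$. The object space is $\ell^2\{1,\dots,n\}\subset\ell^2(\Omega)$, and $A$ is the restriction of $X$. Put $\phi=n^{-1/2}\sum_{x=1}^ne_x$.

**The first model.** Let $K$ be the real antisymmetric matrix on $\Omega$ with entries $K_{yx}=k(y-x)$, where $k(m)=\operatorname{sgn}(m)/m^2$ for $1\le|m|\le n$ and $k(m)=0$ otherwise. Then $\|K\|\le4$. With $\mathcal H_{\mathbf A}=\ell^2(\Omega)\otimes\mathbb C^2$, put

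$$V\psi=2^{-1/2}\big(e_1\otimes\psi\otimes|+\rangle+e_2\otimes\psi\otimes|-\rangle\big),$$

$$M'=X\otimes I,\qquad M=\sum_\pm e^{\mp\theta K}Xe^{\pm\theta K}\otimes|\pm\rangle\langle\pm|.$$

The readout $M'$ is exact, since $M'V=VA$. Let $Z=|e_1\rangle\langle e_1|-|e_2\rangle\langle e_2|$, and use a test equal to $yZ$ on $\Omega$. Both $\varepsilon(M)$ and $D(M,M')$ are at least $\langle V\phi|Z\otimes(M-M')|V\phi\rangle$. By Taylor's formula, this is at least $\theta\langle\phi|[X,K]|\phi\rangle-256n\theta^3$. Since

$$\langle\phi|[X,K]|\phi\rangle=\frac2n\sum_{m=1}^{n-1}\frac{n-m}m=2\sum_{m=2}^n\frac1m\ge\log n,$$

we obtain

$$\min\{\varepsilon(M),D(M,M')\}\ge\tfrac12\theta\log n. \tag{16}$$

**The second model.** For $0\le j<\lfloor\log_2n\rfloor$, define $K_j:\mathcal H_{\mathbf S}\to\ell^2(\Omega)$ by

$$K_je_x=4^{-j}\sum_{2^j\le m<2^{j+1}}e_{x+m}.$$

Then $\|K_j\|\le2^{-j}$. Define an isometry and two commuting readouts by

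$$W\psi=\Big(I-\theta^2\sum_jK_j^\dagger K_j\Big)^{1/2}\psi\oplus\bigoplus_j\theta K_j\psi,\qquad M=X\oplus\bigoplus_jX,\qquad M'=X\oplus\bigoplus_j(X+2^j).$$

The vector $K_j\phi$ equals $2^{-j}n^{-1/2}$ at no fewer than $n/2$ points. Hence

$$\|(M-M')W\phi\|^2=\theta^2\sum_j4^j\|K_j\phi\|^2\ge\tfrac12\theta^2\lfloor\log_2n\rfloor. \tag{17}$$

**The statistical errors.** We claim that *all four readouts satisfy*

$$\delta_2\le c_1\theta, \tag{18}$$

*where $c_1$ is an absolute constant.*

Consider any of the three inexact readouts, and let $\nu$ be its distribution in a state $\psi$. It is carried by $\Omega$. For a real function $g$ on $\Omega$, regarded also as a multiplication operator,

$$\int g\,d\nu=\langle\psi|g|\psi\rangle+\theta^2\langle\psi|\mathcal L(g)|\psi\rangle+O(\theta^4\|g\|_\infty), \tag{19}$$

$$\mathcal L(g)=\sum_j\Big(K_j^\dagger gK_j-\tfrac12K_j^\dagger K_jg-\tfrac12gK_j^\dagger K_j\Big).$$

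In the first model the sum has the single operator $K$. For $M'$ in the second model, each $K_j$ is followed by translation through $2^j$. In every case $\|\mathcal L(g)\|\lesssim\|g\|_\infty$.

The main estimate is as follows: *If $\psi$ is supported in $S\subset\{1,\dots,n\}$, and $g(y)-g(x)\le2(x-y)^2$ for all $x\in S$ and $y\in\Omega$, then*

$$\langle\psi|\mathcal L(g)|\psi\rangle\lesssim\|\psi\|^2. \tag{20}$$

To prove it, assume $S$ nonempty and put $d(y)=\operatorname{dist}(y,S)$. Increasing $g$ off $S$ can only increase the left side of (20), so we replace $g$ by a convenient majorant on $\mathbb R$.

Beyond an extreme point $x$ of $S$, use $g(x)+2(y-x)^2$. Between consecutive points $x<x'$ of $S$, use $g(x)+\alpha(y-x)^2$ on the left half and $g(x')+\alpha'(y-x')^2$ on the right half. Because $|g(x)-g(x')|\le2(x-x')^2$, we can choose $\alpha,\alpha'\in[2,10]$ so that the halves agree at the midpoint. The new function has $|g'|\le20d$. As $d$ is concave between consecutive integers,

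$$|g(u+\tfrac12)-g(u-\tfrac12)|\le20\,d(u),\qquad u\in\mathbb Z+\tfrac12. \tag{21}$$

Extend $\psi$ by zero, and introduce

$$\Sigma=\sum_{x\in S}\sum_{l\ne0}\sum_{|m|\ge|l|/2}\frac{|\psi(x)|\,|\psi(x+l+m)|\,|g(x+l)-g(x)|}{l^2m^2}.$$

In the first model, for $x,z\in S$, symmetrization in $l$ and $m$ gives

$$\mathcal L(g)_{zx}=\tfrac12\sum_{l+m=z-x}k(l)k(m)\,[g(x)-g(x+l)-g(x+m)+g(z)].$$

Take absolute values and restrict to $|l|\le|m|$, at the cost of a factor 2. Split the bracket into $g(x)-g(x+l)$ and $g(z)-g(z-l)$. These two terms are exchanged by $(x,z,l,m)\mapsto(z,x,-l,-m)$. Thus $|\langle\psi|\mathcal L(g)|\psi\rangle|\le2\Sigma$.

In the second model, $\mathcal L(g)$ is the self-adjoint part of $\sum_jK_j^\dagger(gK_j-K_jg)$. For either readout, the kernels have disjoint sets of displacements and are at most $9/m^2$ at displacement $m$. Two displacements of the same kernel have ratio at most 2. Thus $|\langle\psi|\mathcal L(g)|\psi\rangle|\le81\Sigma$.

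It remains to bound $\Sigma$. For half-integers $u$, let $\psi^*(u)=\sup_{r>0}r^{-1}\sum_{|z-u|\le r}|\psi(z)|$. The Hardy–Littlewood maximal theorem gives $\sum_u\psi^*(u)^2\lesssim\|\psi\|^2$. Writing $a^{-2}=\int_a^\infty2s^{-3}\,ds$, we also have

$$\sum_z\frac{|\psi(z)|}{\max(r,|z-u|)^2}\le\frac{2\psi^*(u)}r. \tag{22}$$

Let $u$ lie between $x$ and $x+l$, and let $|m|\ge|l|/2$. Then $\max(|l|,|x+l+m-u|)\le3|m|$, so (22) gives

$$\sum_{|m|\ge|l|/2}\frac{|\psi(x+l+m)|}{m^2}\le\frac{18\,\psi^*(u)}{|l|}.$$

Expand $g(x+l)-g(x)$ into the increments (21). For fixed $x$ and $u$, the sum of $|l|^{-3}$ over those $l$ for which $u$ lies between $x$ and $x+l$ is at most $1/(2|x-u|^2)$. Therefore

$$\Sigma\le180\sum_ud(u)\,\psi^*(u)\sum_{x\in S}\frac{|\psi(x)|}{|x-u|^2}\le360\sum_u\psi^*(u)^2\lesssim\|\psi\|^2,$$

where (22) was used again with $r=d(u)$. This proves (20).

We now deduce (18). By Kantorovich duality, $W_2(\mu^A_\psi,\nu)^2$ is the supremum of $\int g\,d\nu-\int f\,d\mu^A_\psi$ over pairs with $g(y)-f(x)\le(x-y)^2$ on $\Omega^2$. Replace $g$ by $\min_x[f(x)+(x-y)^2]$ and add a common constant to $f$ and $g$. We may then assume $0\le g\le16n^2$.

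Put $w=f-g\ge0$ and $S=\{x\in\{1,\dots,n\}:w(x)\le1\}$. For $x\in S$ and $y\ne x$ we have $g(y)-g(x)\le1+(x-y)^2\le2(x-y)^2$. So (20) applies to the part of $\psi$ supported in $S$. If the remaining part has norm $r$, then $\langle\psi|w|\psi\rangle\ge r^2$, and (19) gives

$$\int g\,d\nu-\int f\,d\mu^A_\psi\le O(\theta^2)+O(\theta^2n^2)\,r-r^2+O(\theta^4n^2)\lesssim\theta^2+\theta^4n^4\lesssim\theta^2.$$

This proves (18). Together with (16), it shows that the logarithm in (11) is necessary.

**Rescaling.** By homogeneity take $\delta=1$. Put

$$\Lambda=\min\{\log R,\ |p-2|^{-1}\},\qquad n=\max\{2,\lfloor e^{\Lambda/6}\rfloor\},$$

with $\Lambda=\log R$ when $p=2$. Summing the geometric series (1) gives

$$\Phi_p(1,R)\lesssim\max\{1,R^{1-p/2}\}(1+\Lambda)\lesssim\max\{1,R^{1-p/2}\}\log n. \tag{23}$$

Multiply $A$ and the readouts by $\lambda>0$. The values of $A$ and all possible readings then lie in an interval of length $4n\lambda$, and distinct values differ by at least $\lambda$. By (18),

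$$\delta_p^{\,p}\le(c_1\theta\lambda)^2\max\{\lambda^{p-2},(4n\lambda)^{p-2}\}. \tag{24}$$

Let $c_0=\min\{1/3200,\ 1/(2c_1)\}$.

If $p\ge2$, take $\theta=n^{-2}/100$ and $\lambda=c_0/\theta$. Then $4n\lambda=400c_0n^3\le e^\Lambda\le R$, and (24) gives $\delta_p^{\,p}\le e\,c_0^2c_1^2\le1$. The lower bound (16) becomes $\frac12c_0\log n$, which matches (23). For $p=2$, the same parameters in (17) give a disagreement of order $\sqrt{\log2R}$, which matches (7).

If $p<2$, take $\lambda=R/(4n)$ and $\theta=c_0\lambda^{-p/2}$. Since $n\le2R^{1/6}$, we have $\lambda^{p/2}\ge R^{5/12}/8\ge n^2/32$, so that $\theta\le n^{-2}/100$ as required. By (24), $\delta_p\le1$. Since $(4n)^{1-p/2}\le4$, the lower bound (16) becomes

$$\tfrac12c_0\lambda^{1-p/2}\log n\ge\tfrac18c_0R^{1-p/2}\log n.$$

This matches (23) and completes the proof of Theorem 5. ∎
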